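# Superpolynomially many solitary waves from the linear limits of every commensurate anisotropic trap in two-dimensional Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear limit continuation has recently produced up to 16 solitary waves from a single degenerate level of the harmonic traps of aspect ratios 1/3 and 2/3. That search reached degeneracy three, and it suggested that the number of waves grows rapidly with the degeneracy $g$. We prove such growth in these two traps and in every other anisotropic trap of rational aspect ratio. For all large $g$, at least $2^{g^\gamma}$ inequivalent real solitary waves bifurcate from each level, where $\gamma>0$ is an absolute constant. The waves are chains of bumps on the classical turning ellipse, and the signs of the bumps can be prescribed freely.

## I. Introduction

Trapped Bose-Einstein condensates support many stationary states, including dark soliton stripes, rings and vortex clusters. Deflation [3] and linear limit continuation (LLC) [2] are two systematic numerical ways of finding them. LLC first finds the combinations of degenerate linear states from which nonlinear waves bifurcate, and then follows these waves in the chemical potential and in the trap.

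Wang [1] applied LLC to the aspect ratios $\kappa=1/3$ and $2/3$, up to degeneracy $g=3$. The largest counts were 14 and 16 waves, of which 7 and 9 are real. Ref. [1] notes that the counts increase quickly with $g$, and it expects anisotropic traps to be very rich at large $g$.

The rigorous results known to us do not reach this expectation. Variational bifurcation theory guarantees a number of solutions of order $g$ [4]. The constructions of Refs. [5,6] concern the isotropic trap and use its rotational symmetry. Counts as large as $(3^g-1)/2$ are known in boxes, where the overlap integrals of the linear states decouple [7,8]. A fixed anisotropic harmonic trap has neither property.

The purpose of this work is to prove superpolynomial growth in each fixed commensurate anisotropic trap. The mechanism is as follows.

1. Near the turning ellipse the trap looks like a uniform force field. We show that the resulting limit problem has localized solutions, which we call bumps.
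2. Two distant bumps attract each other with an energy inversely proportional to their distance, whatever their signs.
3. Anisotropy pushes bumps away from the ends of the short axis.

The last two effects can be balanced for every choice of signs.

Balancing attraction against an external potential is the idea behind the clustered states of Kang and Wei [9]. Byeon and Tanaka [10] constructed such clusters variationally, without assuming nondegeneracy. Our tail iteration follows an idea of Hundertmark and Lee [11], and the main external estimate is due to Koch and Tataru [12].

Section II reduces the problem to finite dimensions. Section III states and proves the theorem, and Sec. IV gives a summary and open problems.

## II. Theoretical setup

We consider

$$-\tfrac12\nabla^2\psi+V\psi+|\psi|^2\psi=\mu\psi,\qquad V=\tfrac12(\omega^2x^2+y^2),\tag{1}$$

where $\omega=1/\kappa=p/q>1$ and $p,q$ are coprime. Fix a linear level $\mu_0$ of degeneracy $g$, so that $\mu_0\ge g-1$.

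A *branch* is a continuous family of nonzero solutions that tends to zero as $\mu\downarrow\mu_0$ and whose normalized profile converges. The limit is its underlying linear state (ULS). Let $\Omega_r$ be the number of ULSs of real branches, counted modulo global phase and the reflections in $x$ and $y$.

**Rescaling.** Put $h=(8\omega^2\mu_0)^{-2/3}$ and $(x,y)=h^{1/4}Z$. Then

$$\mathcal H:=2h^{1/2}\left(-\tfrac12\nabla^2+V-\mu_0\right)=-\nabla_Z^2+W,\qquad W=h(\omega^2Z_1^2+Z_2^2)-\frac1{4h\omega^2}.$$

Choose one linear state $|n_xn_y\rangle$ of the level. We work in the class of functions with the same two parities as this state. Integrals and $L^p$ norms of such functions are taken over the half-plane $Z_1>0$. Let $\mathcal E$ be the space of real functions of the level in this class.

With $T=\pi q/(2\sqrt h)$, the eigenvalues of $\mathcal H$ on the class lie in $(2\pi/T)\mathbb Z$. Hence

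$$\Pi=\frac1{2\pi}\int_{-T/2}^{T/2}e^{-it\mathcal H}\,dt$$

acts on the class as $T/2\pi$ times the projection onto the level. Give $\mathcal E$ the norm $\|\varphi\|^2=(2\pi/T)\int\varphi^2$. Then $\langle\Pi v,\varphi\rangle=\int v\varphi$. Define

$$J(\varphi)=\tfrac12\|\varphi\|^2-\tfrac14\int\varphi^4,\qquad \nabla J(\varphi)=\varphi-\Pi\varphi^3 .$$

**Reduction.** Set $\epsilon=\mu-\mu_0$ and $\psi=(\epsilon T/2\pi)^{1/2}(\varphi+\varphi^\perp)$, with $\varphi^\perp$ orthogonal to the level. For fixed $h$, the analytic implicit function theorem gives $\varphi^\perp=O(\epsilon)$ on bounded subsets of $\mathcal E$. Substitution in the energy gives a function $J_\epsilon=J+O(\epsilon)$, analytic in $(\epsilon,\varphi)$. Its critical points yield real solutions of Eq. (1). This is the usual Lyapunov–Schmidt reduction.

**The eigenfunction bound.** We use the case $n=2$, $p=4$ of Theorem 4(a) of Ref. [12]. Suppose that $(-\nabla^2+\mathcal V)\varphi=E\varphi$ in $\mathbb R^2$, with $\mathcal V\asymp|z|^2$, $|\nabla\mathcal V|\asymp|z|$ and bounded second derivatives. On each dyadic region where $1+E^{-1/3}|\mathcal V-E|\asymp s$, the $L^4$ norm of $\varphi$ is at most $CE^{-1/12}s^{-1/16}\|\varphi\|_2$. Summing over these regions and rescaling gives

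$$\|\varphi\|_4\le C\|\varphi\|,\qquad \|\varphi\|_{L^4(|W|\ge s)}\le Cs^{-1/16}\|\varphi\|,\qquad\varphi\in\mathcal E.\tag{2}$$

Constants $c,C>0$ may depend on the trap but not on $h$.

**Edge coordinates.** The turning ellipse $\{W=0\}$ has size of order $1/h$. On its right half, let $s$ be the arclength from the $Z_1$ axis and $n$ the signed outward distance. The slope of $W$ on the ellipse is

$$f=|\nabla W|=[1-4(\omega^2-1)h^2Z_2^2]^{1/2}.$$

Define $X=\int_0^sf^{1/3}ds'$, $Y=f^{1/3}n$ and $b(X)=f^{-2/3}$. We use the scales

$$D=h^{-1/20},\qquad \delta=D^{-1/16},\qquad L=\delta^{-1/20},\qquad R=h^{-1}L^{-1/2}.$$

Let $\mathcal S$ be the layer within distance $D$ of the ellipse. Let $\mathcal S_0$ be the part of its right half with $|X|\le3R$, which we also regard as a subset of the $(X,Y)$ plane. On $\mathcal S_0$ we have $dZ=(1+O(hD))\,b\,dXdY$ and

$$0\le b-1\le C/L,\qquad b-1\ge c/L\ \ \text{for }|X|\ge R/3.\tag{3}$$

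The lower bound uses $\omega>1$. We set $b=1$ for $|X|>3R$.

## III. Results

**Theorem.** *There is an absolute constant $\gamma>0$ with the following property. For every rational $\kappa\in(0,1)$ there is $g_0(\kappa)$ such that every level of degeneracy $g\ge g_0$ satisfies*

$$\Omega_r\ge 2^{g^\gamma}.$$

*More precisely, there is an integer $k\ge g^\gamma+1$ such that each $\sigma\in\{\pm1\}^k$ gives a real branch. Its ULS is close in $L^4$ to a chain of $k$ bumps with signs $\sigma_1,\dots,\sigma_k$ on the turning ellipse, together with their mirror images. Branches with $\sigma'\ne\pm\sigma$ have inequivalent ULSs.*

### A. The edge of the cloud

For real $u\in L^2(\mathbb R)$, define

$$Au(X,Y)=\frac1{\sqrt{2\pi}}\int e^{iX\xi}\,\mathrm{Ai}(Y+\xi^2)\,\hat u(\xi)\,d\xi .$$

The map $A$ is injective. The operator $P=AA^*$ is the spectral density of $-\nabla^2+Y$ at zero energy:

$$P=\frac1{2\pi}\int_{\mathbb R}e^{-it(-\nabla^2+Y)}dt .$$

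**Lemma 1.** *In the norm of operators from $L^{4/3}$ to $L^4$:*

(a) *$\|1_B\Pi1_{B'}\|\le C/D$ if $B,B'\subset\mathcal S$ are at distance at least $D^2$;*

(b) *$\|1_{\mathcal S_0}(\Pi-Pb)1_{\mathcal S_0}\|\le C/D$.*

*Proof.* Put $(\omega_1,\omega_2)=(\omega,1)$ and $\alpha_j=2\omega_j\sqrt h\,t$. By Mehler's formula, $e^{-it\mathcal H}$ has kernel $a(t)e^{i\Theta}$, where $2\pi|a|=(\omega h/|\sin\alpha_1\sin\alpha_2|)^{1/2}$ and

$$\Theta=\frac t{4h\omega^2}+\sum_j\frac{\omega_j\sqrt h}4\left[(Z_j-Z_j')^2\cot\frac{\alpha_j}2-(Z_j+Z_j')^2\tan\frac{\alpha_j}2\right].$$

Differentiation gives

$$-\partial_t\Theta=\frac{W(Z)+W(Z')}2+\frac h4\sum_j\omega_j^2\left[(Z_j-Z_j')^2\cot^2\frac{\alpha_j}2+(Z_j+Z'_j)^2\tan^2\frac{\alpha_j}2\right].$$

Call $t$ singular if $\sin\alpha_1\sin\alpha_2=0$, and let $\Delta(t)$ be the distance to the singular times. In $[-T/2,T/2]$ there are boundedly many singular times, and both sines vanish only at $t=0$. Note that $|a|\le C/\Delta$ and that $|Z|\asymp1/h$ on $\mathcal S$. For $Z,Z'\in\mathcal S$ we obtain

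$$-\partial_t\Theta\ge c\Delta^2-CD,\qquad -\partial_t\Theta\ge c|Z-Z'|^2/t^2-CD\quad(|t|\le D).$$

The function $a/\partial_t\Theta$ has boundedly many intervals of monotonicity, since its square is a trigonometric rational function of bounded degree. One integration by parts therefore bounds $\int ae^{i\Theta}dt$ by $C\sup|a/\partial_t\Theta|$ on any nonsingular interval where $\partial_t\Theta\neq0$.

We use two further standard facts. Interpolation with unitarity gives $\|e^{-it\mathcal H}\|\le|a|^{1/2}$. By Young's inequality, a kernel bounded by $G(Z-Z')$ has operator norm at most $\|G\|_2$. Now split the time integral.

- The times $|t|\le D^{-2}$ contribute at most $C/D$.
- The times within $D$ of a nonzero singular time contribute at most $Ch^{1/8}D^{3/4}\le C/D$.
- A dyadic range $\Delta\asymp s\ge D$ has kernel $O(s^{-3})$ and $L^2\to L^2$ norm $O(s)$. By interpolation it contributes $O(1/s)$, and these terms sum to $O(1/D)$.
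- For $D^{-2}\le|t|\le D$ and $|Z-Z'|\ge cD^2$, the kernel is $O(D|Z-Z'|^{-2})$. This also contributes $O(1/D)$.

This proves (a). The same bounds hold for $P$. With $\zeta=(X,Y)$, its propagator has kernel

$$\frac1{4\pi it}\exp i\left[\frac{|\zeta-\zeta'|^2}{4t}-\frac{t(Y+Y')}2-\frac{t^3}{12}\right].\tag{4}$$

It remains to compare the two kernels for $D^{-2}\le|t|\le D$ and $|Z-Z'|\le D^2$. With $M=(Z+Z')/2$, Taylor expansion gives

$$\Theta=\frac{|Z-Z'|^2}{4t}-tW(M)-\frac{t^3|\nabla W(M)|^2}{12}+O(hD^5).$$

In edge coordinates, and with $t'=f^{2/3}t$, this is the phase in (4) at time $t'$, up to $O(hD^8)$. Moreover $dt/t=dt'/t'$. The resulting error has operator norm $O(hD^{11})\le C/D$.

The change of time variable moves the two time limits by bounded factors. The extra kernels are $O(D^{-3})$ and $O(\min\{1,D^{-2}|Z-Z'|^{-2}\})$. Both have $L^2$ norm $O(1/D)$ on $|Z-Z'|\le D^2$. The area element supplies the factor $b$. ∎

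The bound (2) now passes to $A$. Take a compactly supported $v$, translate it to $X\approx R$, and extend it by parity. Apply Lemma 1 and the dual form of (2), and let $h\to0$. This gives

$$\|Au\|_4\le C\|u\|,\qquad\|Au\|_{L^4(|Y|\ge s)}\le Cs^{-1/16}\|u\|.\tag{5}$$

For $|Y|\le s^{1/3}$, each $\xi$-derivative of $\mathrm{Ai}(Y+\xi^2)$ costs at most $Cs^{1/3}$. The convolution kernel of $A$ in $X$ therefore decays rapidly beyond that length. For $|Y|\le s\le|\xi|$, the Airy factor is exponentially small. Together with (5), these observations give

$$\|Au\|_{L^4(\mathrm{dist}(X,\,\mathrm{supp}\,u)\ge s)}\le Cs^{-1/48}\|u\|,\tag{6}$$

$$\|Au\|_4\le Cs^{-1/16}\|u\|\quad\text{if }\hat u=0\text{ on }[-s,s].\tag{7}$$

### B. Edge bumps and their interaction

The limit problem is defined by

$$F(u)=\int(Au)^4,\qquad I(u)=\tfrac12\|u\|^2-\tfrac14F(u),\qquad\nabla I(u)=u-N(u),$$

where $N(u)=A^*((Au)^3)$. We also write $F$ for the associated symmetric four-linear form.

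Fix a smooth even cutoff $\chi$ with $0\le\chi\le1$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. For $\Xi\ge1$, let $\chi_\Xi$ be the Fourier multiplier $\chi(\xi/\Xi)$. A *packet* centered at $X_0$ is a function $\chi_\Xi(1_{|X-X_0|\le\Xi^3}u)$ with $\|u\|\le C$.

**Lemma 2.** *There are absolute constants $c_F,c_0,C_0>0$ such that the following statements hold.*

(a) *Parametrize $\xi_1+\xi_2+\xi_3+\xi_4=0$ by $a_j=\xi_1+\xi_{j+1}$, $j=1,2,3$. Then*

$$F(u_1,u_2,u_3,u_4)=c_F\int K_0(2|a_1a_2a_3|)\prod_{j=1}^4\hat u_j(\xi_j)\,d^3a,\tag{8}$$

*where $K_0>0$ is the modified Bessel function.*

(b) *Apply $\chi_\Xi$ or $\chi_{8\Xi}$ to each argument of $F$. For every $\ell$, the resulting form has a kernel in $(X_1,\dots,X_4)$ bounded by*

$$\frac{C_\ell\,\Xi^{C_0}}{1+\max|X_i-X_j|}\sum\left(1+\frac{|X_1-X_2|}{\Xi^2}\right)^{-\ell}\left(1+\frac{|X_3-X_4|}{\Xi^2}\right)^{-\ell}.\tag{9}$$

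*The sum is over the three ways of pairing the four points.*

(c) *If two packets $u,u'$ have centers at distance $d\ge1$, then*

$$F(u,u,u',u')=c_0\frac{\|u\|^2\|u'\|^2}{d}+O(\Xi^{C_0}d^{-2}).\tag{10}$$

*Proof.* (a) First let $\hat u\in C_c^\infty$. Insert the Fourier representation of the two Airy functions in $(Au)^2$ and evaluate one Fresnel integral. Up to a constant and a phase, the two-dimensional Fourier transform of $(Au)^2$ at $(a,\eta)$ is

$$|\eta|^{-1/2}\int\hat u\left(\frac{a+z}2\right)\hat u\left(\frac{a-z}2\right)e^{iz^2(\eta-a^2/\eta)/4}\,dz .$$

Apply Plancherel's theorem and set $\tau=\eta-a^2/\eta$. On each half-line, $d\eta/|\eta|=d\tau/\sqrt{\tau^2+4a^2}$. Also,

$$\int e^{i\tau(z^2-z'^2)/4}\frac{d\tau}{\sqrt{\tau^2+4a^2}}=2K_0\left(\tfrac12|a|\,|z^2-z'^2|\right).$$

The substitution $a=a_1$, $z=a_2+a_3$, $z'=a_2-a_3$ gives (8) for equal arguments. Polarization gives the general case. Positivity of $K_0$ and (5) extend the formula to $L^2$.

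(b) Write $K_0(2|z|)=-k_1(z)\log|z|+k_2(z)$, where $k_1,k_2$ are smooth with bounded derivatives and $k_1(0)=1$. Split $\log|a_1a_2a_3|$ into three logarithms. On the support of the cutoffs, each derivative of a smooth factor costs at most $C\Xi^2$.

The variables dual to $a_1,a_2,a_3$ satisfy

$$2y_1=X_1+X_2-X_3-X_4,\qquad y_2+y_3=X_1-X_2,\qquad y_2-y_3=X_3-X_4 .$$

The term containing $\log|a_1|$ has a Fourier transform that decays like $1/|y_1|$, and rapidly in $y_2/\Xi^2$ and $y_3/\Xi^2$. The other two logarithms give the other pairings. The term $k_2$ decays rapidly in all three variables.

(c) After centering the packets, the integrand of (8) carries the factor $e^{\pm ia_1d}$. Each derivative of a centered transform costs at most $C\Xi^3$. The terms without $\log|a_1|$ are $O(\Xi^{C_0}d^{-2})$ after two integrations by parts in $a_1$. The remaining term has the form

$$-\int\log|a_1|\,G(a_1)e^{\pm ia_1d}da_1=\pi G(0)/d+O(\Xi^{C_0}d^{-2}).$$

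At $a_1=0$ we have $\xi_2=-\xi_1$ and $\xi_4=-\xi_3$. Hence $G(0)$ is a fixed positive multiple of $\|u\|^2\|u'\|^2$. ∎

Define $m$ by $1/m=\sup_{\|u\|=1}F(u)$, so that $\|P\|_{4/3\to4}=m^{-1/2}$. A *ground state* is a function with $\|U\|^2=F(U)=m$. Equivalently, it is a critical point of $I$ with value $I_1=m/4$. Let $\mathcal M$ be the set of ground states with $\hat U\ge0$. Its elements are even.

**Lemma 3.** (a) *The set $\mathcal M$ is nonempty and compact. Every ground state has a unique representation $\sigma U(\cdot-X_0)$ with $\sigma=\pm1$ and $U\in\mathcal M$.*

(b) *There is $\theta\in(0,1)$ such that, within a fixed distance of the ground states,*

$$|I(u)-I_1|\le C\|\nabla I(u)\|^{1+\theta},\qquad\mathrm{dist}(u,\text{ground states})\le C\|\nabla I(u)\|^\theta .$$

*Proof.* (a) Let $u_n$ be a maximizing sequence of unit vectors. By (5), a fixed strip $|Y|\le s$ carries half of $F(u_n)$. The $L^2$ norm of $Au_n$ on this strip is bounded, so $|Au_n|\ge c$ at some point of it. After a translation in $X$, a subsequence therefore has a nonzero weak limit $u$, and $Au_n\to Au$ pointwise.

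The Brezis–Lieb lemma [13] gives $F(u_n)=F(u)+F(u_n-u)+o(1)$. Hence $1\le\|u\|^4+(1-\|u\|^2)^2$. This forces $\|u\|=1$ and strong convergence.

By (8), replacing $\hat u$ by $|\hat u|$ cannot decrease $F$. For a ground state, $|\hat u|$ therefore also satisfies the Euler–Lagrange equation. Let $E=-E$ be the set where it is positive. The equation shows that $|\hat u|>0$ almost everywhere on the set where $1_E*1_E*1_E>0$. Since $1_E*1_E$ is positive near zero, iteration gives $E=\mathbb R$ up to a null set.

Equality in (8) now requires the product of the four phases of $\hat u(\xi_j)$ to be 1 almost everywhere. The product of two phases thus depends only on $\xi_1+\xi_2$. It follows that the phase is a constant times $e^{-i\xi X_0}$. The constant is $\pm1$ because $u$ is real, and the representation is clearly unique. Compactness of $\mathcal M$ follows from compactness modulo translations, on taking moduli of Fourier transforms.

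(b) The functional $I$ is a polynomial. Its Hessian at $U$ is $1-3A^*(AU)^2A$. The second term is compact, because $A$ maps weakly convergent sequences to locally uniformly convergent ones and $AU\in L^4$.

Lyapunov–Schmidt reduction to the kernel gives an analytic function of finitely many variables. The Łojasiewicz gradient and distance inequalities [14] then give both estimates near $U$, as in Ref. [15]. Compactness of $\mathcal M$ and translation invariance make them uniform. ∎

We do not need the ground states to be unique or nondegenerate.

### C. Chains of bumps

We now fix three absolute exponents, in this order.

1. Choose $e>0$ so small that $(C_0+10)e\le\theta/20$.
2. Put $\rho=\min(\theta/4,1/200)$ and $r=L^{-\rho}$.
3. Put $k=\lfloor L^\beta\rfloor$, with $\beta>0$ sufficiently small.

From here on, $\lesssim$ and $O(\cdot)$ may hide a fixed power of $k$. Only finitely many such powers occur. We choose $\beta$ last, so that they are negligible beside every positive power of $L$ used below.

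Given a set of centers, let $Q_\Xi=\chi_\Xi1_{\mathrm{dist}(X,\,\text{centers})\le\Xi^3}$ and $\tau(\Xi)=\|u-Q_\Xi u\|$. If $\|u\|\lesssim1$, then for every $\ell$,

$$\tau(8\Xi)\lesssim\left(\Xi^{-1/16}+\tau(\Xi)^2\right)\tau(\Xi)+\Xi^{-\ell}+\|\nabla I(u)\|.\tag{11}$$

To prove this, write $u=u'+u''$ with $u'=Q_\Xi u$, and apply $1-Q_{8\Xi}$ to $u=N(u)+\nabla I(u)$. This operator is a high-frequency cutoff plus a cutoff far from the centers. There are three kinds of terms.

- The term $N(u')$ has spectrum in $[-6\Xi,6\Xi]$. By (9), it is $O(\Xi^{-\ell})$ far from the centers.
- The terms containing both $u'$ and $u''$ are $O(\Xi^{-1/16}\tau)$. Use (7) for a high-frequency test function. Use (6) for the product of $Au'$ with the image under $A$ of a far test function.
- The term $N(u'')$ is $O(\tau^3)$.

For $U\in\mathcal M$ and a single center at zero, (11) holds with no power of $k$. Moreover $\tau(\Xi)\to0$ uniformly on $\mathcal M$. Iteration and (6) give

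$$\|U-Q_\Xi U\|\le C_\ell\Xi^{-\ell},\qquad\|AU\|_{L^4(|X|\ge s)}\le Cs^{-1/48}.\tag{12}$$

A *chain* is a sum $u_0=\sum_i\sigma_iU_i(\cdot-X_i)$ of $2k$ ground states whose centers have minimal gap $d\ge L$. Put $E_*=2kI_1$.

**Lemma 4.** (a) *For $\lambda_i\in[1/2,2]$,*

$$I\Big(\sum_i\lambda_i\sigma_iU_i(\cdot-X_i)\Big)\le E_*-c\sum_i(\lambda_i-1)^2-c/d+O(\delta).$$

(b) *Suppose that $\|u-u_0\|\lesssim r$ and $\|\nabla I(u)\|\lesssim1/L$. Then*

$$I(u)\le E_*-c/d+O(L^{-1-\theta/2}).$$

*Moreover, $u$ lies within $O(L^{-\theta/2})$ of a function of the same form as $u_0$, with the same signs and with each center moved by at most 1.*

*Proof.* Let $u_i$ be packets at the centers, with $\Xi\asymp L^e$. By (9), a term of $F(\sum u_i)$ is negligible unless its four centers coincide in two pairs. The overlaps $\langle u_i,u_j\rangle$, $i\ne j$, are also negligible. Hence

$$I\Big(\sum u_i\Big)=\sum_iI(u_i)-\frac32\sum_{i<j}F(u_i,u_i,u_j,u_j)+O(\delta).\tag{13}$$

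Every term in the last sum is nonnegative. If the norms $\|u_i\|$ are bounded below, the closest pair contributes at least $c/d$, by (10).

Part (a) now follows from (12) and $I(\lambda U)=I_1[1-(\lambda^2-1)^2]$.

For (b), we have $\tau(L^e)\lesssim r$. A fixed number of applications of (11) gives $\tau(\Xi)\lesssim1/L$ for some $\Xi\asymp L^e$. Write $Q_\Xi u=\sum u_i$. Since $\nabla I(u)$ is also $O(1/L)$,

$$I(u)=I\Big(\sum u_i\Big)+O(L^{-2}),\qquad\nabla I\Big(\sum u_i\Big)=O(1/L).$$

By (9), the terms of $N(\sum u_i)$ that involve more than one center are $O(L^{-1+\theta/10})$. Also, $\nabla I(u_i)$ is negligible outside distance $L/3$ of $X_i$. Restricting to these intervals gives $\|\nabla I(u_i)\|\lesssim L^{-1+\theta/10}$ for each $i$.

Each $u_i$ is within $O(r)$ of $\sigma_iU_i(\cdot-X_i)$. By Lemma 3(b), $I(u_i)=I_1+O(L^{-1-\theta/2})$, and $u_i$ is within $O(L^{-\theta/2})$ of a ground state. By Lemma 3(a), that state has sign $\sigma_i$ and center within 1 of $X_i$. Equation (13) completes the proof. ∎

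### D. Chains in the trap

A chain is *admissible* if it has parity $(-1)^{n_y}$ in $X$ and its centers $\pm X_1,\dots,\pm X_k$ satisfy

$$X_1\ge L/2,\qquad X_{i+1}-X_i\ge L,\qquad X_k\le R.\tag{14}$$

Let $\sigma\in\{\pm1\}^k$ list the signs at the positive centers. Define the compact set

$$\mathcal U_\sigma(s)=\{\varphi\in\mathcal E:\ \|\varphi-1_{\mathcal S_0}Au_0\|_4\le s\text{ for some admissible chain }u_0\text{ with signs }\sigma\}.$$

Near any one center, the other bumps contribute $O(L^{-1/48})$ in $L^4$, by (12). Lemma 3(a) and the injectivity of $A$ then show that two chains with profiles within $2r$ have the same signs. Thus **the sets $\mathcal U_\sigma(r)$ are pairwise disjoint.**

We need continuous coordinates on these sets. Call $\int_B\varphi^4$ the mass of $\varphi$ in $B$.

- Let $x_i(\varphi)$ be the value for which $\mathcal S_0\cap\{0\le X\le x_i\}$ has mass $(i-\frac12)m$.
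- Let $m_i(\varphi)$ be the mass in $\mathcal S_0\cap\{|X-x_i|\le d_\varphi/2\}$, where $d_\varphi$ is the minimal gap between the points $\pm x_j$.

These functions are continuous, because $\varphi$ is analytic and nonzero. Each bump has mass $m$, and the accumulated mass error tends to zero. Hence $|x_i-X_i|\le C$.

Finally, put

$$J^0(u)=I(u)-\tfrac14\int(b-1)(Au)^4 .$$

By (3), the last term is nonpositive. It is at most $-c/L$ if $u$ is near a chain with $X_k\ge R/2$.

**Lemma 5 (approximate solutions).** *If $\varphi\in\mathcal U_\sigma(r)$, $\|\nabla J(\varphi)\|\le L^{-3}$ and $J(\varphi)\ge E_*-L^{-2}$, then $\varphi\in\mathcal U_\sigma(r/2)$.*

*Proof.* Testing the approximate equation with $\varphi$ gives $\|\varphi\|\lesssim1$ and $\|\varphi\|^2=\int\varphi^4+O(L^{-3})$. By (2), $\varphi$ is $O(\delta)$ in $L^4$ outside $\mathcal S$.

Let $\nu_j$ be the $L^4$ norm of $\varphi$ on the part of $\mathcal S$ with $|X|>2R+jD^3$. Then $\nu_0\lesssim r$. The equation $\varphi=\Pi\varphi^3+O(L^{-3})$ and Lemma 1(a) give $\nu_{j+1}\lesssim\nu_j^3+L^{-3}$. After a fixed number of steps, $\varphi$ is $O(L^{-3})$ outside $\mathcal S'=\mathcal S_0\cap\{|X|\le5R/2\}$.

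Set $u=A^*(b\varphi^31_{\mathcal S'})$. Lemma 1(b), (5) and (6) give $\|Au-1_{\mathcal S_0}\varphi\|_4\lesssim L^{-3}$. Therefore

$$u=A^*\big(b(Au)^3\big)+O(L^{-3}).$$

Testing this with $u$ gives $\|u\|^2=\int\varphi^4+O(L^{-3})$, and hence $J(\varphi)=J^0(u)+O(L^{-3})$. By (3), we also have $\nabla I(u)=O(1/L)$. Since $Au=Au_0+O(r)$, we obtain $u=N(u_0)+O(r)=u_0+O(r)$.

Lemma 4(b) now applies. If $d\le2L$ or $X_k\ge R/2$, it gives $J(\varphi)\le E_*-c/L$, contrary to the hypothesis. The improved chain from Lemma 4(b) can be chosen with the required parity, so it is admissible. Its profile is within $O(L^{-\theta/2})<r/2$ of $\varphi$. ∎

Let $\mathcal P$ be the convex compact set of pairs $(\lambda,X)$ such that $\lambda\in[1-r^2,1+r^2]^k$ and $X$ satisfies (14).

**Lemma 6 (trial states).** *There is a continuous map $(\lambda,X)\mapsto\varphi_{\lambda,X}$ from $\mathcal P$ to $\mathcal U_\sigma(r/2)$ such that*

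$$J\le E_*+O(\delta)\ \text{ on }\mathcal P,\qquad J\le E_*-c/L\ \text{ on }\partial\mathcal P,$$

*and $m_i(\varphi_{\lambda,X})=\lambda_i^4m+O(L^{-1/48})$.*

*Proof.* Fix $U\in\mathcal M$, and sum over all $2k$ centers, with the required parity:

$$u=\sum\lambda_i\sigma_iU(\cdot-X_i),\qquad v=\sum\lambda_i\sigma_i(AU)^3(\cdot-X_i,\cdot).$$

Then $A^*v=u$. Extend $b^{-1}1_{\mathcal S_0}v$ to $Z_1<0$ by parity, and let $\varphi_{\lambda,X}$ be its image under $\Pi$. Lemma 1, (2), (5) and (12) give

$$\|\varphi_{\lambda,X}-1_{\mathcal S_0}Au\|_4\lesssim\delta,\qquad\|\varphi_{\lambda,X}\|^2=\int v\,Au+O(\delta)=\|u\|^2+O(\delta).$$

Thus $J(\varphi_{\lambda,X})=J^0(u)+O(\delta)$. On $\partial\mathcal P$, either $|\lambda_i-1|=r^2$ for some $i$, or $d=L$, or $X_k=R$. Lemma 4(a) and (3) give the energy bounds in each case. The estimate for $m_i$ follows from (12). ∎

Let $X_i^*=(i-\frac12)D^3$. This point lies well inside the region (14).

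**Lemma 7 (energy barrier).** *If $\varphi\in\mathcal U_\sigma(r)$ has $x_i(\varphi)=X_i^*$ and $m_i(\varphi)=m$ for all $i$, then $J(\varphi)\ge E_*-O(\delta)$.*

*Proof.* We may assume $\|\varphi\|\lesssim1$, since otherwise the claim is immediate. Consider the parts of $\mathcal S_0$ where the distance from $X$ to the points $\pm X_i^*$ lies in $[s,s+2D^2]$, with $D^3/4\le s\le D^3/2-2D^2$. At least $D/10$ of these sets are disjoint, so one of them has mass $O(1/D)$.

Removing that set divides $\mathcal S$ into $2k$ cores $B_i$, $i\ge1$, and a remainder $B_0$. Their mutual distances are at least $D^2$. Let $m_i'\le m$ be the mass of $B_i$, and put $\nu=\|\varphi\|_{L^4(B_0)}\lesssim r$. Then

$$\int\varphi^4\le\sum m_i'+\nu^4+O(\delta),\qquad\sum m_i'\ge2km-\nu^4-O(\delta).$$

For a small constant $c_1>0$, take

$$v=\varphi^3\Big(\sum_{i\ge1}1_{B_i}+c_1\nu^{-2}1_{B_0}\Big),$$

omitting the last term if $\nu=0$. Since $\|\varphi-\Pi v\|^2\ge0$, we have $\|\varphi\|^2\ge2\int v\varphi-\int v\,\Pi v$.

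The cross terms are $O(1/D)$, by Lemma 1(a). On the cores, $b=1+O(\delta)$. By Lemma 1(b), each core therefore contributes at least

$$2m_i'-m^{-1/2}(m_i')^{3/2}-O(\delta)\ge m_i'-O(\delta).$$

By (2), the remainder contributes at least $(2c_1-Cc_1^2)\nu^2\ge c_1\nu^2$. Altogether,

$$J(\varphi)\ge E_*+\tfrac12c_1\nu^2-\tfrac12\nu^4-O(\delta)\ge E_*-O(\delta).\qquad∎$$

**Proof of the theorem.** Put $w=L^{-10}$, so that the errors $O(\delta)$ above are smaller than $w$. Take $\epsilon>0$ so small that $J_\epsilon$ and $J$ differ by at most $w$ in $C^1$ near every $\mathcal U_\sigma(r)$. Suppose that $J_\epsilon$ has no critical point in $\mathcal U_\sigma(r)$.

*Deformation.* Move the trial states by the negative gradient flow of $J_\epsilon$, multiplied by a smooth cutoff. The cutoff equals 1 where $J_\epsilon\ge E_*-3w$ and 0 where $J_\epsilon\le E_*-4w$. By Lemma 6, the boundary $\partial\mathcal P$ stays fixed, and each trajectory loses at most $6w$ in energy.

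No trajectory leaves $\mathcal U_\sigma(r)$. To do so, it would have to travel an $L^4$ distance of at least $r/2$ outside $\mathcal U_\sigma(r/2)$. There Lemma 5 gives $\|\nabla J_\epsilon\|\ge L^{-3}/2$. By (2), the distance travelled is then at most $CwL^3$, which is much smaller than $r$.

The gradient is bounded below on the compact set $\mathcal U_\sigma(r)$. After a finite time, every trial state therefore has $J_\epsilon<E_*-3w$.

*Degree.* Consider the map from $\mathcal P$ to $\mathbb R^{2k}$ given by the coordinates $(m_i,x_i)$ of the deformed trial states. On $\partial\mathcal P$, its linear homotopy to $(\lambda_i^4m,X_i)$ avoids the point $(m,X_i^*)$:

- On the amplitude faces, this holds because $r^2\gg L^{-1/48}$.
- On the position faces, it holds because $|x_i-X_i|\le C$.

The Brouwer degree is therefore nonzero, and some deformed state has $m_i=m$ and $x_i=X_i^*$ for all $i$. By Lemma 7, that state has $J_\epsilon\ge E_*-2w$. This is a contradiction.

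*Counting.* Each $\mathcal U_\sigma(r)$ thus contains a critical point of $J_\epsilon$ for all small $\epsilon>0$. Let $\varphi_\sigma$ be a limit point of these as $\epsilon\to0$. The curve selection lemma [14], applied to the semianalytic set $\{\epsilon>0,\ \nabla J_\epsilon=0\}$, gives a branch with ULS proportional to $\varphi_\sigma\in\mathcal U_\sigma(r)$.

The $\varphi_\sigma$ are distinct nonzero critical points of $J$. Two such points can be proportional only if they agree up to sign. Reflections also act on $\mathcal E$ by a sign, and $-\mathcal U_\sigma=\mathcal U_{-\sigma}$. Hence $\Omega_r\ge2^{k-1}$.

Finally, $k\asymp h^{-\beta/6400}\asymp\mu_0^{\beta/9600}$ and $\mu_0\ge g-1$. Any positive $\gamma<\beta/9600$ therefore works. The exponent $\beta$ depends only on the limit problem, so it is the same for all traps. ∎

## IV. Summary and outlook

In every fixed anisotropic trap of rational aspect ratio, at least $2^{g^\gamma}$ inequivalent real solitary waves bifurcate from each level of large degeneracy $g$. This proves the rapid growth anticipated in Ref. [1], including for $\kappa=1/3$ and $2/3$, and it improves the general lower bound from linear to superpolynomial. It also shows that a complete LLC catalogue cannot have size polynomial in $g$. In the other direction, Bézout's theorem allows at most $(3^g-1)/2$ isolated real ULSs.

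The result is asymptotic. We have not computed $\gamma$ or $g_0$, and the theorem does not apply to the low levels tabulated in Ref. [1]. It concerns real waves in the near-linear regime. Open problems include whether one can take a bound exponential in $g$, whether vortex states grow in the same way, and how far the chains continue toward the Thomas-Fermi regime.
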